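\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}

\begin{document}

\baselineskip=17pt

\title[$\mathcal{B}(X)$ as a quotient of $\mathcal{B}(Y_X)$]{An elementary construction of full, non-faithful representations of algebras of operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $Y_X$ be the space of continuous functions from $[0,\omega_1]$ to a Banach space $X$ which vanish at $\omega_1$. Horv\'ath \textit{(Studia Math., 2020)} proved that if $X$ is non-zero, separable and reflexive, then every operator on $Y_X$ acts along a club set as a single operator on $X$, and that this yields a surjective, non-injective algebra homomorphism $\mathcal{B}(Y_X) \rightarrow \mathcal{B}(X)$. We give a short proof from first principles. It does not need reflexivity, and it includes a proof of the scalar-valued theorem on which the original argument rests.
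\end{abstract}

\maketitle

\section{Introduction and preliminaries}

\subsection{Introduction}

By Eidelheit's theorem, the algebra $\mathcal{B}(E)$ of operators on a Banach space $E$ determines $E$ up to isomorphism. Horv\'ath \cite{horvath} asked what happens when isomorphisms of such algebras are replaced by surjective homomorphisms. In his terminology, $E$ has the \textit{SHAI property} if no algebra homomorphism from $\mathcal{B}(E)$ onto $\mathcal{B}(X)$, with $X \neq \{0\}$, has a non-zero kernel. The spaces $c_0$ and $\ell_p$ have this property \cite{horvath}, as do their long counterparts \cite{hk} and $L_p[0,1]$ for $1<p<\infty$ \cite{jps}.

The main theorem of \cite{horvath} shows that the property can fail with any prescribed non-zero, separable, reflexive space $X$ as the target. It concerns the space
\begin{align}
Y_X := \{ F \in C([0,\omega_1];X) : \, F(\omega_1)=0 \},
\end{align}
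with the supremum norm, and the functionals $\delta_\alpha \otimes \psi : \, F \mapsto \langle F(\alpha), \psi \rangle$ on it, where $\alpha<\omega_1$ and $\psi \in X^*$. Our aim is a simpler proof of that result, \cite[Theorem~1.7]{horvath}. We obtain it without the assumption of reflexivity:

\begin{theorem}\label{main}
Suppose $X$ is a non-zero, separable Banach space. To each $S \in \mathcal{B}(Y_X)$ there corresponds exactly one operator $\Theta(S) \in \mathcal{B}(X)$ such that, for some club subset $D$ of $[0,\omega_1)$,
\begin{align}\label{dualformula}
S^*(\delta_\alpha \otimes \psi) = \delta_\alpha \otimes \Theta(S)^*\psi \quad (\alpha \in D, \; \psi \in X^*).
\end{align}
The resulting map $\Theta: \, \mathcal{B}(Y_X) \rightarrow \mathcal{B}(X)$ is an algebra homomorphism of norm one, and it is not injective. It is surjective; indeed, $\Theta \circ \Lambda = \id_{\mathcal{B}(X)}$ for an algebra homomorphism $\Lambda: \, \mathcal{B}(X) \rightarrow \mathcal{B}(Y_X)$ of norm one.
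\end{theorem}

For one-dimensional $X$ the map $\Theta$ is the \textit{Alspach--Benyamini character} of Kania, Koszmider, and Laustsen \cite[Theorem~1.5]{kkl}. They derive its existence from their dichotomy for weak$^*$ compact subsets of $C_0[0,\omega_1)^*$, and they note that the main part of the statement already appears in \cite[page~76]{ab}. An analogue for the long James space was proved by Kania and Kochanek \cite[Theorem~3.1]{kk} by means of the $\Delta$-system lemma. The proof in \cite{horvath} takes the scalar theorem as given. It applies that theorem to a family of scalar sections of $S$, assembles the values into a bilinear form on $X \times X^*$, uses reflexivity to turn the form into an operator, and then intersects countably many club sets.

We assume none of these results. Instead we evaluate $S$ on the functions $\mathbf{1}_{[0,\beta]}x$, which gives an $\omega_1 \times \omega_1$ array of operators on $X$. One short lemma shows that its columns, its rows, and the family of final values of its rows are all eventually constant. The last of these constants is $\Theta(S)$, and $D$ is a tail of the set of closure points of a single function on $\omega_1$. No representation of $Y_X^*$ and no tensor products are needed.

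The ingredients have precedents. The three stabilisation statements are operator-valued counterparts of observations of Loy and Willis \cite[Proposition~3.1]{lw} on the matrix of an operator on $C[0,\omega_1]$. Passing to closure points is a standard device of set theory, and Kania and Laustsen control rows and columns in a related way, by transfinite recursion, in \cite[proof of Theorem~1.2]{kl}. The map $\Lambda$, and the use of intersections of club sets to get uniqueness and multiplicativity, are as in \cite{horvath}. What we add is the observation that these elementary ideas, applied directly to operators on $X$, prove the whole theorem.

\subsection{Preliminaries}

\subsubsection{Banach spaces and operators}
The scalars may be real or complex. Operators are bounded and linear, and $I_X$ denotes the identity on $X$. A map $U$ from a topological space to $\mathcal{B}(X)$ is \textit{strongly continuous} if $t \mapsto U(t)x$ is norm-continuous for each $x \in X$.

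\subsubsection{Ordinals and club subsets}
Intervals of ordinals carry the order topology. We shall use freely that a countable set of countable ordinals has a countable supremum. A map on $[0,\omega_1)$ is \textit{eventually constant} if it is constant on $[\xi,\omega_1)$ for some $\xi<\omega_1$.

A \textit{club subset} of $[0,\omega_1)$ is one that is closed and unbounded. The intersection of two club subsets is again a club subset, because an increasing sequence taken alternately from the two has its supremum in both. For any function $h: \, [0,\omega_1) \rightarrow [0,\omega_1)$, the set of \textit{closure points}
\begin{align}
D_h := \{ \alpha<\omega_1 : \, \alpha \text{ is a non-zero limit ordinal, } h(\gamma)<\alpha \text{ for all } \gamma<\alpha \}
\end{align}
is a club subset. Indeed, it is clearly closed. Starting from any $\alpha_0<\omega_1$, choose countable ordinals $\alpha_{n+1}>\alpha_n$ with $\alpha_{n+1} > \sup_{\gamma \leq \alpha_n} h(\gamma)$; then $\alpha_0 < \sup_n \alpha_n \in D_h$.

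\section{Constructing the homomorphism from $\mathcal{B}(Y_X)$ onto $\mathcal{B}(X)$}

\subsection{First remarks}

Throughout, $X$ is a non-zero, separable Banach space. For $\alpha,\beta<\omega_1$ we define operators of norm one by
\begin{align}
E_\alpha: \; Y_X \rightarrow X; \;\; F \mapsto F(\alpha), \qquad J_\beta: \; X \rightarrow Y_X; \;\; x \mapsto \mathbf{1}_{[0,\beta]}x.
\end{align}
The function $J_\beta x$ is continuous because $[0,\beta]$ is clopen. Plainly
\begin{align}\label{EJ}
E_\alpha J_\beta = I_X \;\text{ if } \alpha \leq \beta, \qquad E_\alpha J_\beta = 0 \;\text{ if } \alpha>\beta.
\end{align}

We need two lemmas. The first is the familiar density of step functions.

\begin{lemma}\label{dense}
The ranges of the operators $J_\beta$, $\beta<\omega_1$, span a dense subspace of $Y_X$.
\end{lemma}

\begin{proof}
Let $F \in Y_X$ and $\varepsilon>0$. Put $\beta_0 := \omega_1$ and, as long as $\beta_i>0$, use continuity to choose $\beta_{i+1}<\beta_i$ such that $F$ stays within $\varepsilon$ of $F(\beta_i)$ on $(\beta_{i+1},\beta_i]$. A decreasing sequence of ordinals is finite, so $\beta_n=0$ for some $n$. Since $F(\beta_0)=0$, the function $J_0F(0) + \sum_{i=1}^{n-1} (J_{\beta_i}-J_{\beta_{i+1}})F(\beta_i)$ is within $\varepsilon$ of $F$.
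\end{proof}

The second adapts the usual proof that continuous scalar functions on $[0,\omega_1)$ are eventually constant. It is the only place where separability is used.

\begin{lemma}\label{constant}
Let $U: \, [0,\omega_1) \rightarrow \mathcal{B}(X)$ be a map such that
\begin{align}\label{increments}
\langle (U(\gamma_{n+1})-U(\gamma_n))x, \psi \rangle \rightarrow 0
\end{align}
for all $x \in X$, $\psi \in X^*$ and all sequences $\gamma_1<\gamma_2<\cdots$ of countable ordinals. Then $U$ is eventually constant. In particular, every strongly continuous map $[0,\omega_1) \rightarrow \mathcal{B}(X)$ is eventually constant.
\end{lemma}

\begin{proof}
Fix $x$ and $\psi$, and write $u(\gamma) := \langle U(\gamma)x,\psi \rangle$. For each $m \in \mathbb{N}$ there is $\xi_m<\omega_1$ such that $|u(\gamma)-u(\xi_m)| \leq 1/m$ for all $\gamma>\xi_m$; otherwise we could choose $\gamma_1<\gamma_2<\cdots$ recursively with $|u(\gamma_{n+1})-u(\gamma_n)|>1/m$, contrary to (\ref{increments}). Hence $u$ is constant beyond $\sup_m \xi_m$.

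As $X$ is separable, it has a dense sequence $(x_i)$, and there is a sequence $(\psi_j)$ in $X^*$ which separates its points. The countably many functions $\gamma \mapsto \langle U(\gamma)x_i,\psi_j \rangle$ are constant beyond a common countable ordinal, and they determine $U$.

Finally, a strongly continuous map satisfies (\ref{increments}), because $(\gamma_n)$ converges in $[0,\omega_1)$ to its supremum.
\end{proof}

\subsection{The construction}

\begin{proposition}\label{key}
For each $S \in \mathcal{B}(Y_X)$ there are $A \in \mathcal{B}(X)$ and a club subset $D$ of $[0,\omega_1)$ such that
\begin{align}\label{intertwine}
E_\alpha S = A E_\alpha \quad (\alpha \in D).
\end{align}
\end{proposition}

\begin{proof}
Put $K(\alpha,\beta) := E_\alpha S J_\beta \in \mathcal{B}(X)$ for $\alpha,\beta<\omega_1$. We apply Lemma \ref{constant} three times.

\textit{Columns.} Fix $\beta$. For each $x \in X$ we have $K(\alpha,\beta)x = (SJ_\beta x)(\alpha)$, which is continuous in $\alpha$ and tends to $0$ as $\alpha \rightarrow \omega_1$. Thus $K(\cdot,\beta)$ is strongly continuous, hence eventually constant, and its final value is $0$.

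\textit{Rows.} Fix $\alpha$, and let $x \in X$, $\psi \in X^*$ and $\beta_1<\beta_2<\cdots<\omega_1$. The functions $F_n := (J_{\beta_{n+1}}-J_{\beta_n})x$ have disjoint supports and norm $\Vert x \Vert$. So for each $N \in \mathbb{N}$ and suitable scalars $c_n$ of modulus one,
\begin{align*}
\sum_{n=1}^N |\langle E_\alpha S F_n,\psi \rangle| = \Big\langle E_\alpha S \sum_{n=1}^N c_nF_n, \psi \Big\rangle \leq \Vert S \Vert \Vert x \Vert \Vert \psi \Vert.
\end{align*}
Hence $\langle E_\alpha S F_n,\psi \rangle \rightarrow 0$, which is (\ref{increments}) for $K(\alpha,\cdot)$. Thus $K(\alpha,\cdot)$ is eventually constant; call its final value $G(\alpha)$.

By these two steps we may choose, for each $\gamma<\omega_1$, an ordinal $h(\gamma)<\omega_1$ such that
\begin{align}\label{h}
K(\xi,\gamma)=0 \quad \text{and} \quad K(\gamma,\xi)=G(\gamma) \quad \text{whenever } h(\gamma) \leq \xi<\omega_1.
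\end{align}

\textit{Final values.} For each $\alpha<\omega_1$, the map $G$ agrees on the open set $[0,\alpha]$ with the column $K(\cdot,\beta)$, where $\beta := \sup_{\gamma \leq \alpha} h(\gamma)$. So $G$ is strongly continuous, and therefore it has a constant value $A \in \mathcal{B}(X)$ on some interval $[\alpha_0,\omega_1)$.

Now let $\alpha$ belong to the club subset $D := D_h \cap [\alpha_0,\omega_1)$, and let $\beta<\omega_1$. If $\beta<\alpha$, then $h(\beta)<\alpha$, so $K(\alpha,\beta)=0$ by (\ref{h}). If $\beta \geq \alpha$, then every $\gamma<\alpha$ satisfies $h(\gamma)<\beta$, so $K(\gamma,\beta)=G(\gamma)$ by (\ref{h}). Both sides are strongly continuous in $\gamma$ and $\alpha$ is a non-zero limit ordinal, whence $K(\alpha,\beta)=G(\alpha)=A$. In view of (\ref{EJ}), in both cases
\begin{align*}
E_\alpha S J_\beta = A E_\alpha J_\beta.
\end{align*}
Since $\beta$ was arbitrary, Lemma \ref{dense} gives $E_\alpha S = AE_\alpha$.
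\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $\delta_\alpha \otimes \psi = E_\alpha^*\psi$, so (\ref{dualformula}) says that $S^*E_\alpha^* = E_\alpha^*\Theta(S)^*$ for $\alpha \in D$. This is equivalent to (\ref{intertwine}) with $A=\Theta(S)$, and existence follows from Proposition \ref{key}. Composing (\ref{intertwine}) with $J_\alpha$ gives $A = E_\alpha S J_\alpha$ for $\alpha \in D$. As any two club subsets meet, $\Theta(S)$ is unique; the same formula shows that $\Vert \Theta(S) \Vert \leq \Vert S \Vert$.

Let $S,T \in \mathcal{B}(Y_X)$ and let $\lambda$ be a scalar. For $\alpha$ in the intersection of club subsets associated with $S$ and $T$,
\begin{align*}
E_\alpha(S+\lambda T) = (\Theta(S)+\lambda\Theta(T))E_\alpha, \qquad E_\alpha ST = \Theta(S)E_\alpha T = \Theta(S)\Theta(T)E_\alpha.
\end{align*}
By uniqueness, $\Theta$ is an algebra homomorphism.

Define $\Lambda(A)F := A \circ F$ for $A \in \mathcal{B}(X)$ and $F \in Y_X$. Then $\Lambda$ is a contractive algebra homomorphism, and $E_\alpha\Lambda(A) = AE_\alpha$ for every $\alpha$, so $\Theta(\Lambda(A))=A$. Both $\Lambda$ and $\Theta$ are contractive and preserve the identity, so both have norm one.

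Lastly, the operator $J_0E_0 \in \mathcal{B}(Y_X)$ is non-zero, while $E_\alpha J_0E_0=0$ for all $\alpha \geq 1$ by (\ref{EJ}). Thus $\Theta(J_0E_0)=0$, and $\Theta$ is not injective.
\end{proof}

\begin{remark}
Separability cannot be omitted from Theorem \ref{main}, even for Hilbert spaces. Take $X := \ell_2(\omega_1)$, and for $\alpha \leq \omega_1$ let $Q_\alpha$ be the orthogonal projection onto the coordinates in $[0,\alpha)$. The map $\alpha \mapsto Q_\alpha$ is bounded and strongly continuous, so $(SF)(\alpha) := Q_\alpha F(\alpha)$ defines an operator $S$ on $Y_X$. The operators $E_\alpha SJ_\alpha = Q_\alpha$, $\alpha<\omega_1$, are pairwise distinct. Hence no $A \in \mathcal{B}(X)$ satisfies $E_\alpha S = AE_\alpha$ for more than one $\alpha<\omega_1$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{ab} D.~E. Alspach and Y.~Benyamini, \emph{Primariness of spaces of continuous functions on ordinals}, Israel J. Math. 27 (1977), 64--92.

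\bibitem{horvath} B.~Horv\'ath, \emph{When are full representations of algebras of operators on Banach spaces automatically faithful?}, Studia Math. 253 (2020), 259--282; arXiv:1811.06865.

\bibitem{hk} B.~Horv\'ath and T.~Kania, \emph{Surjective homomorphisms from algebras of operators on long sequence spaces are automatically injective}, arXiv:2007.14112.

\bibitem{jps} W.~B. Johnson, N.~C. Phillips, and G.~Schechtman, \emph{The SHAI property for the operators on $L^p$}, arXiv:2102.03966.

\bibitem{kk} T.~Kania and T.~Kochanek, \emph{The ideal of weakly compactly generated operators acting on a Banach space}, J. Operator Theory 71 (2014), 455--477; numbering as in arXiv:1206.5424.

\bibitem{kkl} T.~Kania, P.~Koszmider, and N.~J. Laustsen, \emph{A weak$^*$-topological dichotomy with applications in operator theory}, Trans. London Math. Soc. 1 (2014), 1--28. The result cited is Theorem~1.3 in the preprint arXiv:1303.0020.

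\bibitem{kl} T.~Kania and N.~J. Laustsen, \emph{Uniqueness of the maximal ideal of the Banach algebra of bounded operators on $C([0,\omega_1])$}, J. Funct. Anal. 262 (2012), 4831--4850; arXiv:1112.4800.

\bibitem{lw} R.~J. Loy and G.~A. Willis, \emph{Continuity of derivations on $\mathcal{B}(E)$ for certain Banach spaces $E$}, J. London Math. Soc. (2) 40 (1989), 327--346.

\end{thebibliography}

\end{document}
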